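\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}
\begin{center}
{\large\bf OPTIMAL MOMENT CONDITIONS IN THE CENTERED RENEWAL\\[0.15cm]
THEOREM FOR STRONGLY ERGODIC MARKOV CHAINS\\[0.15cm]
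IN DIMENSION $d\geq3$.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 3mm

\noindent{\bf Abstract.} {\small\it Guibourg and Herv\'e proved Spitzer's renewal theorem for centered functionals of $v$-geometrically ergodic chains, $\rho$-mixing chains and iterative Lipschitz models, under a moment of order strictly larger than $\max\{d-2,2\}$. We find the optimal condition for each of these models in every dimension. For $d=3$ a second moment suffices. For $d\geq4$ a moment of order $d-2$ does not: one or two logarithmic factors are needed, according to the model. Under the tail condition of the independent case, the renewal theorem at a point $a$ holds if and only if the first $O(\log|a|)$ steps make a negligible contribution. These results come from a general renewal theorem that requires no differentiability of the dominant eigenvalue away from the origin.}

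\section{Introduction}
Let $d\geq3$, let $(E,\cE)$ be a measurable space, and let $(X_n,S_n)_{n\geq1}$ be random variables with values in $E\times\R^d$. We write $|\cdot|$ for the euclidean norm, $\cL_d$ for the Lebesgue measure, and $\cC_c(\R^d)$ for the continuous functions with compact support. To a positive definite matrix $\Sigma$ we associate
$$q(t)=\tfrac12\langle\Sigma t,t\rangle,\qquad
G(a)=\frac{\Gamma(\frac{d-2}{2})}{2\pi^{d/2}\sqrt{\det\Sigma}}\ \langle\Sigma^{-1}a,a\rangle^{-\frac{d-2}{2}}.$$
With the convention $\hat h(t)=\int h(x)e^{-i\langle t,x\rangle}dx$, the Brownian Green function $G$ has Fourier transform $1/q$. Given a measurable $f\geq0$ on $E$, the renewal theorem is the statement that, for a suitable constant $L(0)$,
\begin{equation}\label{RT}
\forall g\in\cC_c(\R^d),\qquad \lim_{|a|\to\infty}\ \frac1{G(a)}\sum_{n\geq1}\E\big[f(X_n)\,g(S_n-a)\big]=L(0)\,\cL_d(g).
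\end{equation}

For centered i.i.d.\ steps $Y_n$, such asymptotics go back to Spitzer \cite{spitzer}. On the lattice, Uchiyama \cite{uchi98} obtained them when $|Y_1|^2$ ($d=3$), $|Y_1|^2\log|Y_1|$ ($d=4$) or $|Y_1|^{d-2}$ ($d\geq5$) is integrable. These orders cannot be lowered, see also \cite{dw}. Markov random walks were studied by Babillot \cite{bab} under operator-moment conditions, and by Uchiyama \cite{uchi07} under Doeblin's condition.

The closest work is that of Guibourg and Herv\'e \cite{gh}. Their main theorem gives (\ref{RT}) under a Hypothesis $\mathcal R(m)$, with $m=\max\{d-2,2+\varepsilon\}$, which requires $\cC^m$-regularity of the terms in an expansion of $\E[f(X_n)e^{i\langle t,S_n\rangle}]$. By the weak spectral method \cite{keli,hp}, they check it for $S_n=\xi(X_1)+\dots+\xi(X_n)$ in three Markov models, under moments of order $\max\{d-2,2\}+\delta_0$ with $\delta_0>0$. They explain in \cite[Rk.~3]{gh} why their procedure cannot reach $\delta_0=0$. To our knowledge these are the best conditions available for those models.

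Section~\ref{sec-gen} contains two general statements. Theorem~\ref{th1} lowers the regularity required in \cite[Th.~1]{gh}. Theorem~\ref{th2} removes it when the remainder in the expansion is exponentially small. The dominant eigenvalue can then be recovered from the laws of $S_n$ with $n$ of order $\log|a|$, and it is enough to bound the tails of these short sums. Section~\ref{sec-markov} recalls the three models and their spectral properties. In Section~\ref{sec-appl} we prove the following (see Theorem~\ref{th3} for the full statement).

\medskip
\noindent{\it Let $\xi$ be centered and nonlattice, and assume the second moment condition of the model. If $d=3$, then (\ref{RT}) holds. If $d\geq4$, then (\ref{RT}) holds under the condition below, and in each line the logarithmic factor cannot be replaced by any function of smaller order.}
\begin{center}
\renewcommand{\arraystretch}{1.3}
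\begin{tabular}{l|l}
$v$-geometrically ergodic chains & $|\xi|^{d-2}\log(e+|\xi|)\leq Cv$\\
$\rho$-mixing chains & $r^{d-2}(\log r)^2\ \pi(|\xi|>r)\to0$\\
iterative models, $\xi$ Lipschitz & $r^{d-2}(\log r)\ \P(\cM>r)\to0$\\
iterative models, $\xi$ Lipschitz with weight $s>0$ & $r^{d-2}(\log r)^2\ \P(\cM^{s+1}>r)\to0$
\end{tabular}
\end{center}
Here $\cM$ is the size of one random map, and the initial point obeys the same tail bound. Thus $\delta_0$ can be taken to be zero if and only if $d=3$. For $d\geq5$ the moment condition of the independent case fails in all three models. The reason is that a spectral gap allows the walk to stand still for about $\log|a|$ steps after a jump to $a$. In two of the four cases there may also be about $\log|a|$ possible times for that jump.

We end with some definitions. An annulus is a set $\{r<|t|<r'\}$ with $0<r<r'<\infty$. For a bounded function $F$ on an open ball or annulus $\cO$, and $0<\delta\leq1$, Peetre's functional (see \cite{bl}) is
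$$K_{\cO}(F,\delta)=\inf_H\big\{\|F-H\|_\infty+\delta^d\|H\|_{\cC^d}\big\},$$
where $\|H\|_{\cC^d}$ is the largest supremum on $\cO$ of the derivatives of $H$ of order $0,\dots,d$. A function $\varepsilon(R)\geq0$ is called {\it admissible} if, as $R\to\infty$,
$$\varepsilon(R)=O(R^{-2})\ \ (d=3),\qquad \varepsilon(R)=o(R^{-2}/\log R)\ \ (d=4),\qquad \varepsilon(R)=o(R^{2-d})\ \ (d\geq5).$$
The positive constants $c,C$ may change from line to line.

\section{Two general statements}\label{sec-gen}
No Markov property is used in this section. Assume that each $f(X_n)$ is integrable and set $E_n(t)=\E[f(X_n)e^{i\langle t,S_n\rangle}]$. We suppose that, on some ball $B_0=B(0,r_0)$,
\begin{equation}\label{expan}
E_n(t)=\lambda(t)^nL(t)+N_n(t),\qquad \lambda(t)=1-q(t)+o(|t|^2)\ \text{ as }t\to0,
\end{equation}
where $\Sigma$ is positive definite, $\lambda$ and $L$ are bounded and measurable, and $L$ is continuous at $0$.

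\medskip
\noindent{\bf Hypothesis $\cK$.} {\it The series $\sum N_n$ converges uniformly on $B_0$, and $\sum E_n$ converges uniformly on every annulus $\cO$. The function $K_{B_0}(\lambda,1/R)$ is admissible, and for every annulus $\cO$}
$$K_{B_0}(L,1/R)+K_{B_0}\big({\textstyle\sum N_n},1/R\big)+K_{\cO}\big({\textstyle\sum E_n},1/R\big)=o(R^{2-d}).$$

\noindent{\bf Hypothesis $\cS$.} {\it We have $L(0)>0$ and $\sup_{B_0}|N_n|=O(\kappa^n)$ for some $\kappa\in(0,1)$. For every annulus $\cO$, $\sup_{\cO}|E_n|$ tends to $0$ exponentially fast.}

\begin{theo}\label{th1}
Hypothesis $\cK$ implies (\ref{RT}). The same limit holds for each continuous integrable $g$ such that $\hat g$ is compactly supported and of class $\cC^{d-2}$.
\end{theo}

By Lemma~\ref{lem-K}(v) below, the bounds in Hypothesis $\cK$ hold, on a smaller ball, as soon as $L$, $\sum N_n$, $\sum E_n$ are $\cC^{d-2}$ and $\lambda$ is $\cC^2$ ($d=3$), $\cC^{2+\varepsilon}$ ($d=4$) or $\cC^{d-2}$ ($d\geq5$). So Theorem~\ref{th1} contains \cite[Th.~1]{gh}. For the second statement, put
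$$T_n(R)=\E\big[f(X_n)\min(1,|S_n|/R)^d\big],\qquad T^{b}(R)=\max_{1\leq n\leq b\log R}T_n(R).$$

\begin{theo}\label{th2}
Assume Hypothesis $\cS$, and that $T^b(R)/\log R$ is admissible for every $b>0$. Then there is $b_0$ such that, for all $b\geq b_0$ and $g\in\cC_c(\R^d)$,
\begin{equation}\label{long}
\lim_{|a|\to\infty}\ \frac1{G(a)}\sum_{n>b\log|a|}\E\big[f(X_n)\,g(S_n-a)\big]=L(0)\,\cL_d(g).
\end{equation}
Consequently, for any $b\geq b_0$, Property (\ref{RT}) holds if and only if
\begin{equation}\label{short}
\forall r>0,\qquad \sum_{n\leq b\log|a|}\E\big[f(X_n)\,;\,|S_n-a|\leq r\big]=o(|a|^{2-d}).
\end{equation}
\end{theo}

For $R=|a|\geq2r$, the sum in (\ref{short}) is at most $2^db\,(\log R)\,T^b(R)$. Moreover $T_n(R)\leq R^{-2}\E[f(X_n)|S_n|^2]$. This gives:

\begin{cor}\label{cor1}
Assume Hypothesis $\cS$. Then (\ref{RT}) holds if $d=3$ and $\E[f(X_n)|S_n|^2]=O(n)$, or if $d\geq4$ and $T^b(R)=o(R^{2-d}/\log R)$ for every $b>0$.
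\end{cor}

The proofs use two lemmas. The first collects classical facts, including the tame estimates of Moser type (ii) and (iii). It is proved in Appendix~A. We write $\|D^dH\|_\infty$ for the largest supremum of the derivatives of order exactly $d$.

\begin{lem}\label{lem-K}
Let $\cO$ be a ball or an annulus and write $K=K_{\cO}(\cdot,\delta)$. Then $K$ is a norm, $K(F)\leq\|F\|_\infty$, and the following hold for bounded measurable functions, with $C$ depending only on $\cO$.
\begin{itemize}
\item[(i)] $K(F)\leq C\big(\|F-H\|_\infty+\delta^d\|D^dH\|_\infty+\delta^d\|F\|_\infty\big)$ whenever $\|H\|_{\cC^d}<\infty$.
\item[(ii)] $K(F_1F_2)\leq C\big(\|F_1\|_\infty K(F_2)+\|F_2\|_\infty K(F_1)\big)$.
\item[(iii)] If $0<\eta\leq|F|\leq1$, then $K(1/F)\leq C\eta^{-d-1}K(F)$.
\item[(iv)] If $\psi\in\cC_c^\infty(\cO)$ and $|y|=1/\delta$, then $\big|\int\psi(u)F(u)e^{-i\langle u,y\rangle}du\big|\leq C\|\psi\|_{\cC^d}K(F)$.
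\item[(v)] If $F$ is of class $\cC^m$ near $\overline{\cO}$ for a real $m\in(0,d)$, then $K(F)=O(\delta^m)$ as $\delta\to0$. If $m$ is an integer, then $K(F)=o(\delta^m)$.
\end{itemize}
\end{lem}

Let $\cA=\{1/4<|u|<4\}$, and let $\chi\in\cC_c^\infty(B(0,r_0/8))$ be equal to $1$ near $0$. The second lemma uses a dyadic decomposition, a device employed in the non-centered case in \cite{bab,gh2}.

\begin{lem}\label{lem-dyadic}
For large $R$, let $Z_R$ be measurable functions on $B_0\setminus\{0\}$ such that $|Z_R(t)|\leq C|t|^{-2}$, and $R^{-2}Z_R(u/R)\to z/q(u)$ for each $u\neq0$, where $z$ is a constant. Assume that, for $1/R\leq\sigma\leq r_0/4$ and $\delta=1/(\sigma R)$,
\begin{equation}\label{shell}
K_{\cA}\big(Z_R(\sigma\,\cdot),\delta\big)\leq C\sigma^{-2}\big(\sigma^{-2}\varepsilon(R)+\varepsilon'(R)+\delta^d\big),
\end{equation}
with $\varepsilon$ admissible and $\varepsilon'(R)=o(R^{2-d})$. Then, as $R=|a|\to\infty$,
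$$(2\pi)^{-d}\int\chi(t)Z_R(t)e^{-i\langle t,a\rangle}dt=z\,G(a)+o(R^{2-d}).$$
\end{lem}

\begin{proof}
Let $\varphi$ be smooth, equal to $1$ on $\{|t|\leq1\}$ and to $0$ on $\{|t|\geq2\}$. Put $\psi(t)=\varphi(t)-\varphi(2t)$. For $A\geq1$ and $\sigma_j=2^jA/R$ we have $1=\varphi(Rt/A)+\sum_{j\geq1}\psi(t/\sigma_j)$. Only the indices with $\sigma_j\leq r_0/4$ matter on the support of $\chi$. Substitute $t=\sigma_ju$ and apply Lemma~\ref{lem-K}(iv) with the cutoff $\psi(u)\chi(\sigma_ju)$. The terms $j\geq1$ contribute at most
$$C\sum_{j:\ \sigma_j\leq r_0/4}\big(\sigma_j^{d-4}\varepsilon(R)+\sigma_j^{d-2}\varepsilon'(R)+R^{-d}\sigma_j^{-2}\big).$$
The sum of the $\sigma_j^{d-4}$ is $O(R/A)$ if $d=3$, $O(\log R)$ if $d=4$, and $O(1)$ if $d\geq5$. Hence this bound is at most $(C/A+o(1))R^{2-d}$.

With $\omega=a/R$, the remaining term is $R^{2-d}$ times
$$(2\pi)^{-d}\int\varphi(u/A)\,\chi(u/R)\,R^{-2}Z_R(u/R)\,e^{-i\langle u,\omega\rangle}du.$$
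By dominated convergence this equals $z\,(G*\phi_A)(\omega)+o(1)$ uniformly in $\omega$, where $\phi_A=A^d\phi(A\,\cdot)$ and $\hat\phi=\varphi$. Now $\phi$ is a Schwartz function of integral one, and $G$ is integrable near $0$, and bounded and uniformly continuous away from $0$. So $G*\phi_A\to G$ uniformly on the unit sphere as $A\to\infty$. Since $G(a)=R^{2-d}G(\omega)$, the lemma follows.
\end{proof}

Fix a Schwartz function $h_0>0$ with $\hat h_0$ compactly supported. For instance, convolve a Gaussian density with $|\phi|^2$. Put $h_y(x)=h_0(x)e^{i\langle y,x\rangle}$. As in Breiman \cite{bre}, it suffices to prove (\ref{RT}) or (\ref{long}) for $g=h_y$, $y\in\R^d$. Indeed, L\'evy's continuity theorem then gives weak convergence of the normalized renewal measures weighted by $h_0$, and one tests against $g/h_0$.

By (\ref{expan}) we may reduce $r_0$, before choosing $\chi$, so that on $B_0$
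\begin{equation}\label{lambda}
e^{-C|t|^2}\leq|\lambda(t)|\leq e^{-c|t|^2},\qquad c|t|^2\leq|1-\lambda(t)|\leq C|t|^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $g$ be as in the second assertion, which covers the functions $h_y$. Since $\sum|\lambda(t)|^n\leq C|t|^{-2}$ is integrable on $B_0$, Fourier inversion gives
\begin{align*}
(2\pi)^d\sum_{n\geq1}\E[f(X_n)g(S_n-a)]={}&\int\chi\,\frac{\hat gL}{1-\lambda}\,e^{-i\langle t,a\rangle}dt\\
&+\int\hat g\,\Big(\chi\big({\textstyle\sum N_n}-L\big)+(1-\chi){\textstyle\sum E_n}\Big)e^{-i\langle t,a\rangle}dt.
\end{align*}
The last integral is $o(|a|^{2-d})$ by Lemma~\ref{lem-K}(ii), (iv) and (v). For the first one, let $\delta=1/(\sigma R)$. For $H$ defined on $B_0$ we have $\delta^d\|D^d(H(\sigma\,\cdot))\|_\infty\leq R^{-d}\|D^dH\|_\infty$. Hence Lemma~\ref{lem-K}(i) and (\ref{lambda}) give
\begin{align*}
K_{\cA}\big(\sigma^{-2}(1-\lambda(\sigma\,\cdot)),\delta\big)&\leq C\big(\sigma^{-2}K_{B_0}(\lambda,1/R)+\delta^d\big),\\
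K_{\cA}\big((\hat gL)(\sigma\,\cdot),\delta\big)&\leq C\big(K_{B_0}(\hat gL,1/R)+\delta^d\big).
\end{align*}
The modulus of $\sigma^{-2}(1-\lambda(\sigma\,\cdot))$ lies between two positive constants on $\cA$. By Lemma~\ref{lem-K}(ii)--(iii), the function $Z_R=\hat gL/(1-\lambda)$ satisfies (\ref{shell}). Apply Lemma~\ref{lem-dyadic} with $z=\hat g(0)L(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
We may assume that $|L|\geq c$ on $B_0$. Set $R=|a|$ and
$$m=\Big\lceil\frac{d\log R}{\log(1/\kappa)}\Big\rceil,\qquad M=R^{-d}+\max_{m\leq n\leq2m}T_n(R).$$
Then $\kappa^m\leq R^{-d}$, and $\varepsilon(R)=M/m$ is admissible. For a fixed integer $J\geq1$, define
$$Z_R=\sum_{n\geq(J+1)m}\lambda^nL=\frac{\lambda^{(J+1)m}L}{1-\lambda}.$$
As $m=o(R^2)$, the first two assumptions of Lemma~\ref{lem-dyadic} hold with $z=L(0)$. We show that (\ref{shell}) holds when $J$ is large.

Fix $\sigma$ and $\delta$ as in (\ref{shell}). Write $K=K_{\cA}(\cdot,\delta)$ and
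$$x=m\sigma^2,\qquad\beta=\min(1,x),\qquad\nu=M/\beta+\delta^d.$$
For $u\in\cA$, put $F_n(u)=\lambda(\sigma u)^nL(\sigma u)$ and $\Lambda(u)=\lambda(\sigma u)^m$. By (\ref{lambda}),
\begin{equation}\label{Lambda}
e^{-Cx}\leq|\Lambda|\leq e^{-cx},\qquad c\beta\leq|1-\Lambda|\leq C\beta.
\end{equation}
For $m\leq n\leq2m$, approximate $F_n$ by the smooth function
$$H_n(u)=\E\big[f(X_n)\,e^{i\sigma\langle u,S_n\rangle}\,;\,|S_n|\leq R\big].$$
We have $\|F_n-H_n\|_\infty\leq C\kappa^m+T_n(R)$ and $\delta^d\|D^dH_n\|_\infty\leq T_n(R)$. Lemma~\ref{lem-K}(i) therefore gives
$$K(F_n)\leq C(M+\delta^d)\leq C\nu,\qquad K(F_m-F_{2m})\leq C(M+\beta\delta^d)=C\beta\nu.$$
Now set
$$\Delta=\frac{F_m-F_{2m}}{\beta}=\frac{F_m(1-\Lambda)}{\beta},\qquad \overline F=\frac1m\sum_{n=m}^{2m-1}F_n,\qquad W=\frac{\overline F\,F_m}{\Delta}=\frac{\beta\overline F}{1-\Lambda}.$$
By (\ref{Lambda}), the moduli of $F_m$ and $\Delta$ lie between $ce^{-Cx}$ and $C$, and $|W|\leq C$. Since $\Lambda=F_{2m}/F_m$, Lemma~\ref{lem-K}(ii)--(iii) yields
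$$K(\Lambda)+K(W)\leq Ce^{Cx}\nu,$$
with $C$ independent of $J$. Grouping the terms of $Z_R$ in blocks of length $m$, we find $Z_R(\sigma\,\cdot)=(m/\beta)\Lambda^JW$. Repeated use of Lemma~\ref{lem-K}(ii) gives
$$K(\Lambda^JW)\leq C_J\,e^{-(J-1)cx}\,e^{Cx}\,\nu\leq C_J\,e^{-x}\nu$$
once $J$ exceeds a fixed constant. Since $e^{-x}\beta^{-j}\leq Cx^{-j}$ for $j=1,2$, we obtain
$$K\big(Z_R(\sigma\,\cdot)\big)\leq C_J\Big(\frac{mM}{x^2}+\frac{m\delta^d}{x}\Big)=C_J\,\sigma^{-2}\big(\sigma^{-2}\varepsilon(R)+\delta^d\big).$$
This is (\ref{shell}).

Fix $y\in\R^d$. On $B_0$ we have $\sum_{n\geq m}|N_n|=O(R^{-d})$. On the support of $(1-\chi)\hat h_y$ we have $\sum_{n\geq(J+1)m}|E_n|=O(R^{-d})$ if $J$ is large. By Fourier inversion and Lemma~\ref{lem-dyadic}, there is $J(y)$ such that, for every $J\geq J(y)$,
\begin{equation}\label{hy}
\sum_{n\geq(J+1)m}\E[f(X_n)h_y(S_n-a)]=L(0)\,\cL_d(h_y)\,G(a)+o(R^{2-d}).
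\end{equation}
Subtract two instances of (\ref{hy}) with $y=0$. For each $J>J(0)$, the nonnegative terms $\E[f(X_n)h_0(S_n-a)]$ with $(J(0)+1)m\leq n<(J+1)m$ have sum $o(R^{2-d})$. Choose $b_0$ with $b_0\log R\geq(J(0)+1)m$ for large $R$. As $|h_y|=h_0$, the range of summation in (\ref{hy}) may be replaced by $n>b\log R$, for any $b\geq b_0$. This proves (\ref{long}). The equivalence follows because $f\geq0$.
\end{proof}

\begin{rem}
For $d\geq4$, one cannot replace $o$ by $O$ throughout Hypothesis $\cK$. This is seen from i.i.d.\ examples of the kind found in \cite{will,uchi98,dw}. Let $r_l$ grow very fast, and let $e_1$ be the first basis vector. Let a step take each of the values $\pm r_le_1$ with probability $p_l$, and be uniform on the unit ball $B$ otherwise. Take $p_l=r_l^{2-d}$ if $d\geq5$, and $p_l=r_l^{-2}/\log r_l$ if $d=4$. Truncation at $R$ and Lemma~\ref{lem-K} give the $O$-bounds. For $d\geq5$ the atoms of $S_1$ contradict (\ref{RT}). For $d=4$, the local limit theorem gives, for $2\leq n\leq\sqrt{r_l}$,
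$$\P(S_n\in r_le_1+B)\geq np_l\big(\P(S_{n-1}\in B)-2np_l\big)\geq cp_l/n.$$
These terms add up to at least $cr_l^{-2}$, while by the same theorem the later terms already contribute at least $(1-o(1))G(r_le_1)\cL_d(B)$. The variance is finite, so the $\varepsilon$ of \cite[Th.~1]{gh} can be dropped for $d=3$ but not for $d=4$.
\end{rem}

\section{The spectral expansion in Markov models}\label{sec-markov}
\subsection{The three models}
Let $(X_n)_{n\geq0}$ be a Markov chain on $(E,\cE)$, with $\cE$ countably generated. Its kernel is $Q$, its stationary law is $\pi$, and its initial law is $\mu$. Let $\xi:E\to\R^d$ satisfy $\pi(\xi)=0$, and put $S_n=\sum_{j=1}^n\xi(X_j)$.

We always assume that $\xi$ is {\it nonlattice} in the sense of \cite{hp,gh}. This excludes any relation
\begin{equation}\label{lattice}
\forall x\in A,\qquad \xi(x')+\theta(x')-\theta(x)\in b+H\quad\text{for }Q(x,\cdot)\text{-a.e. }x',
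\end{equation}
where $b\in\R^d$, $H$ is a proper closed subgroup of $\R^d$, $\theta$ is bounded and measurable, $\pi(A)=1$, and $Q(x,A)=1$ on $A$. The function $f\geq0$ is bounded, with $\pi(f)>0$. Each model is stated with its second moment condition.

\medskip
\noindent{\bf (A) $v$-geometrically ergodic chains} \cite{mey}. For an unbounded $v:E\to[1,\infty)$, we have $\|Q^n-\pi\|=O(\kappa^n)$, $\kappa<1$, on the space $\cB_v$ normed by $\sup|\varphi|/v$. We assume $|\xi|^2\leq Cv$ and $\mu(v)<\infty$.

\medskip
\noindent{\bf (B) $\rho$-mixing chains} \cite{rosen}. We have $\|Q^n-\pi\|=O(\kappa^n)$ on $\L^2(\pi)$. We assume $\pi(|\xi|^2)<\infty$ and $\mu\leq C\pi$.

\medskip
\noindent{\bf (C) Iterative Lipschitz models} \cite{duf}. Here $E$ is a non-compact metric space with compact closed balls, and $X_n=F(X_{n-1},\varepsilon_n)$, where $F$ is measurable and the $\varepsilon_n$ are i.i.d.\ and independent of $X_0$. Fix $x_0\in E$ and put $p(x)=1+\dist(x,x_0)$. Let $\cC_n$ be the Lipschitz constant of $F(\cdot,\varepsilon_n)$, and set
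$$\cM_0=p(X_0),\qquad \cM_n=1+\cC_n+\dist(F(x_0,\varepsilon_n),x_0)\quad(n\geq1),\qquad\cM=\cM_1.$$
We assume that $\cC_1<1$ a.s., that $f$ is Lipschitz, and that for some $s\geq0$
$$|\xi(x)-\xi(x')|\leq C\dist(x,x')\,(p(x)+p(x'))^s,\qquad \E\big[\cM_0^{2s+2}+\cM^{2s+2}\big]<\infty.$$
Since $p(X_i)\leq\cC_i\,p(X_{i-1})+\cM_i$, we have
\begin{equation}\label{perp}
p(X_i)\leq\sum_{j=0}^i\cM_j\,\cC_{j+1}\cdots\cC_i .
\end{equation}

\subsection{Verification of Hypothesis $\cS$}
The Fourier kernels $Q(t)(x,dx')=e^{i\langle t,\xi(x')\rangle}Q(x,dx')$ satisfy $E_n(t)=\mu(Q(t)^nf)$. We use the following known consequence of the Keller--Liverani theorem \cite{keli} and of the nonlattice condition. See \cite[\S\S4, 5, 10, 11]{hp}, and Lemmas 4 and 7 and the proofs of Propositions 2--5 in \cite{gh}. The latter are used with $m=1$, for which the second moments above are more than enough.

\begin{pro}[\cite{hp,gh}]\label{pro-known}
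In each model there is a Banach space $\cB$ containing $1_E$ and $f$, on which $\mu$ and $\pi$ are continuous, with the following properties.
\begin{itemize}
\item[(i)] For $t$ in a ball $B_0$, we have $Q(t)^n=\lambda(t)^n\Pi(t)+N(t)^n$, where $\|\Pi(t)\|_{\cB}\leq C$ and $\|N(t)^n\|_{\cB}\leq C\kappa^n$ for some $\kappa<1$. The functions $\lambda$, $\pi(\Pi(\cdot)1_E)$ and $\mu(\Pi(\cdot)f)$ are continuous, with values $1$, $1$ and $\pi(f)$ at $0$.
\item[(ii)] For every annulus $\cO$, $\sup_{t\in\cO}\|Q(t)^n\|_{\cB}$ tends to $0$ exponentially fast.
\end{itemize}
In Model (A) one can take $\cB=\cB_v$. In Model (C) one can take a weighted H\"older space in which $\|\varphi\|_{\cB}\leq C(\|\varphi\|_\infty+\operatorname{Lip}\varphi)$.
\end{pro}

\begin{pro}\label{pro-S}
In each model, $\Sigma=\lim_n\frac1n\E_\pi[S_nS_n^*]$ exists and is positive definite, and $\E_\mu|S_n|^2=O(n)$. The expansion (\ref{expan}) and Hypothesis $\cS$ hold with $L(0)=\pi(f)$. After reducing $B_0$,
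\begin{equation}\label{gauss}
\forall t\in B_0,\ \forall n\geq0,\qquad\|Q(t)^n\|_{\cB}\leq Ce^{-cn|t|^2}.
\end{equation}
\end{pro}

\begin{proof}
The series $\breve\xi=\sum_{n\geq0}Q^n\xi$ converges in $\L^2(\pi)$, and $\sup_n\E_\mu|\breve\xi(X_n)|^2<\infty$. This is clear in Model (B). In Model (A), the Cauchy--Schwarz inequality for the measure $|Q^n(x,\cdot)-\pi|$ gives $|Q^n\xi|\leq C\kappa^{n/2}\sqrt v$. In Model (C), (\ref{perp}) gives $\|p(X_n)\|_{2s+2}\leq C\|p(X_0)\|_{2s+2}$ for any initial law, and $\pi(p^{2s+2})<\infty$. Run the chain from $x$ and from $\pi$ with the same $\varepsilon_j$. The Cauchy--Schwarz inequality then gives $|Q^n\xi(x)|\leq C\|\cC_1\|_2^n\,p(x)^{s+1}$.

Gordin's martingale decomposition
$$S_n=\sum_{j=1}^n\big(\breve\xi(X_j)-Q\breve\xi(X_{j-1})\big)+Q\breve\xi(X_0)-Q\breve\xi(X_n)$$
now gives $\E_\mu|S_n|^2=O(n)$ and the existence of $\Sigma$. As the stationary chain is ergodic, it also gives the central limit theorem under $\P_\pi$. If $q(t)=0$ with $t\neq0$, then $\langle t,S_n\rangle$ is bounded in $\L^2(\P_\pi)$. Its characteristic function then stays close to $1$ near the origin, contrary to Proposition~\ref{pro-known}(ii).

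As in \cite{herve,hp}, the expansion of $\lambda$ follows from the central limit theorem. Indeed, by Proposition~\ref{pro-known}(i), $\lambda(t/\sqrt n)^n\to e^{-q(t)}$ uniformly for $|t|\leq2$. Taking the continuous logarithms vanishing at $0$, we get $n\log\lambda(t/\sqrt n)\to-q(t)$ uniformly. Every small nonzero vector is of the form $t/\sqrt n$ with $1\leq|t|\leq2$, so (\ref{expan}) holds. The other assertions follow from Proposition~\ref{pro-known} and (\ref{lambda}).
\end{proof}

\section{Optimal conditions in the three Markov models}\label{sec-appl}
For $d\geq4$ and $k\in\{0,1,2\}$, put $\Phi_k(r)=r^{d-2}\log^k(e+r)$. Condition $(\mathrm M_k)$ means:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
in Model (A), & $\Phi_k(|\xi|)\leq Cv$;\\
in Model (B), & $\pi(|\xi|>r)=o(1/\Phi_k(r))$;\\
in Model (C), & $\P(\cM_0^{s+1}>r)+\P(\cM^{s+1}>r)=o(1/\Phi_k(r))$.
\end{tabular}
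\end{center}
Each of these tail conditions follows from the corresponding finite $\Phi_k$-moment. Set $k_*=1$ in Model (A) and in Model (C) with $s=0$. Set $k_*=2$ in Model (B) and in Model (C) with $s>0$.

\begin{theo}\label{th3}
In each of the Models (A), (B), (C), the following hold with $L(0)=\pi(f)$.
\begin{itemize}
\item[(a)] If $d=3$, then (\ref{RT}) holds.
\item[(b)] Assume $(\mathrm M_1)$ if $d=4$, or $(\mathrm M_0)$ if $d\geq5$. Then, for all large $b$, (\ref{long}) holds and (\ref{RT}) is equivalent to (\ref{short}).
\item[(c)] If $d\geq4$ and $(\mathrm M_{k_*})$ holds, then (\ref{RT}) holds.
\item[(d)] Let $d\geq4$, and let $\Psi\geq0$ be nondecreasing with $\Psi=o(\Phi_{k_*})$ at infinity. In each model, and for each $s\geq0$ in Model (C), there is an example where (\ref{RT}) fails with $f=1_E$, although:

in (A), $\Psi(|\xi|)\leq v$ and $\mu$ is a Dirac mass;

in (B), $\pi(\Psi(|\xi|))<\infty$, $\ \pi(|\xi|>r)=O(1/\Phi_{2}(r))$ and $\mu=\pi$;

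in (C), $\E[\Psi(\cM^{s+1})]<\infty$, $\ \P(\cM^{s+1}>r)=O(1/\Phi_{k_*}(r))$ and $\mu$ is a Dirac mass.
\end{itemize}
\end{theo}

Assertion (a) follows from Proposition~\ref{pro-S} and Corollary~\ref{cor1}. From now on $d\geq4$. In Subsections~\ref{sub-A}--\ref{sub-C} we prove that $(\mathrm M_k)$ implies
\begin{equation}\label{tail}
\forall b>0,\qquad T^b(R)=o\big(\log R/\Phi_k(R)\big),
\end{equation}
and that, in the cases where $k_*=1$, it also implies
\begin{equation}\label{local}
\forall b,r>0,\qquad\max_{n\leq b\log|a|}\P_\mu(|S_n-a|\leq r)=o\big(1/\Phi_k(|a|)\big).
\end{equation}
Then (b) follows from (\ref{tail}) and Theorem~\ref{th2}. If $k_*=2$, (c) follows from (\ref{tail}) and Corollary~\ref{cor1}. If $k_*=1$, it follows from (b) and (\ref{local}). Assertion (d) is proved in Subsection~\ref{sub-ex}.

We write $\Phi=\Phi_k$ and use three elementary facts. First, $\Phi$ is increasing and $\Phi(r)/r^d$ is decreasing, so
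\begin{equation}\label{Phi}
\Phi(Ar)\leq A^d\,\Phi(r)\quad(A\geq1),\qquad\min(1,r/R)^d\leq\Phi(r)/\Phi(R).
\end{equation}
Second, for a random variable $V\geq0$,
\begin{equation}\label{integ}
\E\min(1,V/R)^d=dR^{-d}\int_0^Rr^{d-1}\,\P(V>r)\,dr,
\end{equation}
and this averaging turns a bounded function that is $o(1/\Phi(r))$ into one that is $o(1/\Phi(R))$. Third, Esseen's concentration inequality states that, for every finite positive measure $\nu$ on $\R^d$,
\begin{equation}\label{esseen}
\sup_a\,\nu\{x:|x-a|\leq r\}\leq C(r,r_0)\int_{B_0}|\hat\nu(t)|\,dt.
\end{equation}
It follows by integrating a dilate of $h_0$ against $\nu$.

\subsection{The $v$-geometrically ergodic Markov chains}\label{sub-A}
\begin{pro}
In Model (A), Condition $(\mathrm M_k)$ implies (\ref{tail}) and (\ref{local}).
\end{pro}

\begin{proof}
After multiplying $v$ by a constant, we have $|\xi|\leq u:=\Phi^{-1}(v)$. Let $1\leq j\leq n\leq b\log R$, and define
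$$v_R=v\,1_{\{u>R^{1/d}\}},\qquad V_j=1_{\{u(X_j)>R^{1/d}\}}\sum_{i=j}^nu(X_i).$$
Considering the first $j$ with $u(X_j)>R^{1/d}$, we see that
\begin{equation}\label{firstbig}
|S_n|\leq nR^{1/d}+\max_jV_j.
\end{equation}
For nonnegative numbers, $\sum_{i=0}^nx_i\leq\max_i2(i+1)^2x_i$. With (\ref{Phi}) and $Q^iv\leq C(\kappa^iv+1)$, this gives
$$\E_x\,\Phi\Big(\sum_{i=0}^nu(X_i)\Big)\leq C\sum_{i=0}^n(i+1)^{2d}\,Q^iv(x)\leq C\big(v(x)+n^{2d+1}\big).$$
If $u(x)>R^{1/d}$ and $R$ is large, then $n^{2d+1}\leq v(x)$. Hence
\begin{equation}\label{cond}
\E[\Phi(V_j)\mid X_j=x]\leq Cv_R(x).
\end{equation}
Put $\eta(R)=\sup_j\mu(Q^jv_R)$. For each fixed $j$, $\mu(Q^jv_R)\to0$ as $R\to\infty$. Also $\mu(Q^jv_R)\leq\pi(v_R)+C\kappa^j$. Therefore $\eta(R)\to0$. By (\ref{Phi}), (\ref{firstbig}) and (\ref{cond}),
$$T_n(R)\leq Cn^dR^{1-d}+Cn\,\eta(R)/\Phi(R),$$
which proves (\ref{tail}).

Now let $R=|a|$ be large. By (\ref{firstbig}), $|S_n-a|\leq r$ forces $V_j>R/2$ for some $j$. The Markov property gives
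$$\E_\mu\big[e^{i\langle t,S_n\rangle};V_j>R/2\big]=\mu(Q(t)^jw),\qquad w(x)=\E\big[e^{i\langle t,S_n-S_j\rangle};V_j>R/2\mid X_j=x\big].$$
By (\ref{cond}), $|w|\leq Cv_R/\Phi(R)$. We bound $\mu(Q(t)^jw)$ either by (\ref{gauss}) on $\cB_v$, or by $\mu(Q^j|w|)$. Then (\ref{esseen}) yields
$$\P_\mu(|S_n-a|\leq r)\leq\frac C{\Phi(R)}\sum_{j\geq1}\min\big(j^{-d/2},\eta(R)\big).$$
The last sum tends to $0$ by dominated convergence.
\end{proof}

\subsection{The $\rho$-mixing Markov chains}\label{sub-B}
\begin{pro}
In Model (B), Condition $(\mathrm M_k)$ implies (\ref{tail}).
\end{pro}

\begin{proof}
Put $\zeta=\min(1,|\xi|/R)$, so that $T_n(R)\leq C\,\E_\pi[(\sum_{i=1}^n\zeta(X_i))^d]$. We check the Rosenthal-type inequality
\begin{equation}\label{ros}
\E_\pi\Big[\Big(\sum_{i=1}^n\zeta(X_i)\Big)^d\Big]\leq C\big(n\pi(\zeta^d)+(n\pi(\zeta))^d\big).
\end{equation}
It gives (\ref{tail}), since $\pi(\zeta)\leq C/R$ and, by (\ref{integ}), $\pi(\zeta^d)=o(1/\Phi(R))$.

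After ordering the indices, the left side of (\ref{ros}) is at most
$$d!\,n\sum_{0\leq g_1,\dots,g_{d-1}<n}\pi\big(\zeta\,Q^{g_1}(\zeta\cdots Q^{g_{d-1}}\zeta)\big).$$
Write $Q^g=\pi+\overline Q_g$ and expand. A term in which $\pi$ is chosen $l-1$ times is a product of $l$ blocks, containing $j_1,\dots,j_l$ factors $\zeta$, with $j_1+\dots+j_l=d$. By the Riesz--Thorin theorem, the norm of $\overline Q_g$ on each $\L^p(\pi)$, $1<p<\infty$, decays exponentially in $g$. Use H\"older's inequality with the exponents $j,j/2,\dots,j/(j-1)$. For some $\kappa_1<1$, a block with $j$ factors satisfies
$$\big|\pi\big(\zeta\,\overline Q_{g_1}(\zeta\cdots\overline Q_{g_{j-1}}\zeta)\big)\big|\leq C\kappa_1^{g_1+\dots+g_{j-1}}\,\pi(\zeta^j).$$
Summing over all gaps, the term contributes at most $C\prod_{i=1}^l\big(n\pi(\zeta^{j_i})\big)$. Finally, H\"older's inequality for the measure $n\pi$ gives $(n\pi(\zeta^j))^{1/j}\leq\max\{n\pi(\zeta),(n\pi(\zeta^d))^{1/d}\}$ for $1\leq j\leq d$. This proves (\ref{ros}).
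\end{proof}

\subsection{The iterative Lipschitz models}\label{sub-C}
\begin{pro}
In Model (C), Condition $(\mathrm M_k)$ implies (\ref{tail}). If $s=0$, it also implies (\ref{local}).
\end{pro}

\begin{proof}
For $j\geq0$, put $D_j=1+\sum_{i>j}\cC_{j+1}\cdots\cC_i$ and $V_j=(\cM_jD_j)^{s+1}$. The $D_j$ have a common law with moments of every order, because $\E[\cC_1^m]<1$ for all $m\geq1$. Moreover $D_j$ is independent of $\cM_j$.

The function $\gamma(r)=\Phi(r)\max_{j=0,1}\P(\cM_j^{s+1}>r)$ is bounded and tends to $0$ at infinity. Conditioning on $D_j$ and using (\ref{Phi}), we get
\begin{equation}\label{onejump}
\Phi(r)\,\sup_j\E[D_j\,;V_j>r]\leq\E\big[D_0^{1+d(s+1)}\,\gamma(r/D_0^{s+1})\big]\longrightarrow0\qquad(r\to\infty).
\end{equation}

Since $|\xi|\leq Cp^{s+1}$, (\ref{perp}) gives $|S_n|\leq C_1(\sum_{j=0}^n\cM_jD_j)^{s+1}$. Let $c_1=2^{-s-1}/C_1$ and $r\geq1$. Suppose that $|S_n|>r$ and that $V_j\leq c_1r$ for all $j\leq n$. Then two of these $V_j$ exceed $c_1r/n^{s+1}$. So either two of the independent variables $\cM_j^{s+1}$ exceed $r^{3/4}$, or some $D_j^{s+1}$ exceeds $c_1r^{1/4}/n^{s+1}$. The first event has probability at most $Cn^2r^{-3(d-2)/2}$, and $3(d-2)/2\geq d-1$. For the second, use Markov's inequality of order $4d$. We obtain
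\begin{equation}\label{twojumps}
\P\big(|S_n|>r,\ \max_{0\leq j\leq n}V_j\leq c_1r\big)\leq Cn^Cr^{1-d}.
\end{equation}
By (\ref{integ}), (\ref{onejump}) and (\ref{twojumps}), we have $T_n(R)\leq n\,o(1/\Phi(R))+Cn^CR^{1-d}$, uniformly in $n$. This proves (\ref{tail}).

Now let $s=0$ and $1\leq j\leq n$. Condition on $(\varepsilon_i)_{i\geq j}$, which determines $D_j$ and $V_j$. Then $S_n=S_{j-1}+\psi(X_{j-1})$, where $\operatorname{Lip}\psi\leq CD_j$. The conditional characteristic function of $S_n$ is $\mu(Q(t)^{j-1}e^{i\langle t,\psi\rangle})$. By (\ref{gauss}), its modulus on $B_0$ is at most $CD_je^{-cj|t|^2}$. With $R=|a|$, (\ref{esseen}) gives
$$\P(|S_n-a|\leq r,\ V_j>c_1R/2)\leq C(j+1)^{-d/2}\,\E[D_j\,;V_j>c_1R/2].$$
This also holds trivially for $j=0$. Sum over $j$, and apply (\ref{onejump}), and (\ref{twojumps}) at the level $R/2$. This gives (\ref{local}).
\end{proof}

\noindent{\it Example: the linear autoregressive models.} Let $X_n=AX_{n-1}+\varepsilon_n$ in $\R^d$ with $\|A\|<1$, and let $\xi(x)=x-\E_\pi[X_0]$ be nonlattice. Here criterion (b) shows that $(\mathrm M_0)$ suffices for $d\geq5$. Indeed, the $D_j$ are constant. Given $X_0$ and one innovation $\varepsilon_j$, the sum $S_n$ is a constant plus
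$$\sum_{i\leq n,\ i\neq j}(I-A)^{-1}(I-A^{n-i+1})\,\varepsilon_i.$$
These matrices and their inverses are uniformly bounded, and the covariance of $\varepsilon_1$ is invertible because $\Sigma$ is. So the conditional characteristic function is $O(e^{-cn|t|^2})$ near $0$. By (\ref{esseen}), (\ref{onejump}) and (\ref{twojumps}),
$$\P(|S_n-a|\leq r)\leq n^{1-d/2}\,o(|a|^{2-d})+Cn^C|a|^{1-d},$$
and (\ref{short}) follows. With (a) and (c), these models satisfy (\ref{RT}) in every dimension $d\geq3$ under the moment conditions of the independent case.

\subsection{Optimality of the logarithmic factors}\label{sub-ex}
We prove Theorem~\ref{th3}(d). The examples combine sparse large atoms, as in Williamson \cite{will}, with long pauses of the walk. In each case we find points $a_l$, $|a_l|\to\infty$, with
\begin{equation}\label{atom}
\sum_{n\geq1}\P_\mu(S_n=a_l)\geq c\,|a_l|^{2-d}.
\end{equation}
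This contradicts (\ref{RT}): take $g\geq0$ with $g(0)=1$ and $\cL_d(g)$ small. The nonlattice condition is checked with the next lemma.

\begin{lem}\label{lem-nl}
Suppose that $\pi(\Gamma)>0$, and that $Q(x,\cdot)=\nu$ for all $x\in\Gamma$, with $\nu(\Gamma)>0$. If the law of $\xi$ under $\nu(\,\cdot\mid\Gamma)$ is absolutely continuous, then $\xi$ is nonlattice.
\end{lem}

\begin{proof}
Assume (\ref{lattice}). Then $A\cap\Gamma\neq\emptyset$, so $\nu(A)=1$. Comparing (\ref{lattice}) at two points of $A\cap\Gamma$ shows that $\theta$ is constant modulo $H$ on this set. Hence $\xi\in b+H$ $\nu$-a.e.\ on $\Gamma$. This is impossible, since $\cL_d(H)=0$.
\end{proof}

\noindent{\it Model (B).} On $\N$, consider the kernel $P\varphi(i)=\frac12(\varphi(0)+\varphi(i+1))$, with stationary law $\varpi(i)=2^{-i-1}$. If $\varpi(\varphi)=0$, then
$$\varpi(|P\varphi|^2)=\tfrac14\operatorname{Var}_\varpi\big(\varphi(\cdot+1)\big)\leq\tfrac12\,\varpi(|\varphi|^2).$$
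Thus $\|P-\varpi\|\leq2^{-1/2}$ on $\L^2(\varpi)$, and the adjoint kernel $P^*$ has the same bound. Let $(I_n)$ and $(I_n^*)$ be stationary chains with kernels $P$ and $P^*$. Let $(Y_n)$ be i.i.d.\ and uniform on the unit ball. Take the three sequences independent. Then $X_n=(I_n,I_n^*,Y_n)$ is $\rho$-mixing.

Define $r_l$ by $\Phi_2(r_l)=4^l$, so that $\log r_l$ is of order $l$. Choose an infinite set $\mathcal I$ of positive integers with $\sum_{l\in\mathcal I}4^{-l}\Psi(r_l)<\infty$. Put
$$\xi(0,0,y)=y,\qquad\xi(l,l,y)=\operatorname{sgn}\langle y,e_1\rangle\ r_le_1\quad(l\in\mathcal I),\qquad\xi=0\ \text{ elsewhere}.$$
This function is centered and satisfies the moment and tail bounds in (d). The tail bound implies $\pi(|\xi|^2)<\infty$. Lemma~\ref{lem-nl} applies with $\Gamma=\{I=I^*=0\}$.

Let $l\in\mathcal I$ and $1\leq j\leq l/2$. The event $\Omega_j=\{I_j=I_j^*=l,\ \langle Y_j,e_1\rangle>0\}$ has probability $4^{-l}/8$. On $\Omega_j$, consider a time $i\geq1$ with $0<g:=|i-j|\leq l/2$. Recall that $P^*$ is the time reversal of $P$. One of $I_i,I_i^*$ therefore equals $l-g$, and the other either equals $l+g$ or is smaller than $g$. So $I_i\neq I_i^*$ and $\xi(X_i)=0$.

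It follows that the $\Omega_j$ are disjoint, and that on $\Omega_j$ we have $S_n=r_le_1$ for $j\leq n\leq j+l/2$. With $a_l=r_le_1$, the sum in (\ref{atom}) is at least $c\,l^24^{-l}\geq c\,r_l^{2-d}$.

\medskip
\noindent{\it Model (C).} Fix $s\geq0$. Choose $r_1$ large and $r_{l+1}\geq r_l^4$, and put $p_l=1/\Phi_{k_*}(r_l^{s+1})$. The innovations $Y_n$ take each of the values $\pm r_le_1$ with probability $p_l$, and are uniform on the closed unit ball $B$ otherwise. Since $\Psi(r)+r^2=o(\Phi_{k_*}(r))$, we may let $r_l$ grow so fast that
$$\E\big[\Psi\big((2+|Y_1|)^{s+1}\big)+|Y_1|^{2s+2}\big]<\infty.$$
Let $E=\R^d\times[0,\infty)\times[0,1]\times B$, with points $x=(y,z,\tau,w)$, and with the maximum of the four distances as metric. Put
$$\xi_0(y,z)=|y|^s\,(1-z/|y|)_+\ y\quad(\xi_0(0,z)=0),\qquad\vartheta(y)=\vartheta_0\,(1+|y|)^{-s-1},$$
$$F(x,y')=\Big(y',\ \big(\tfrac12\max(|y|,z)-1\big)_+,\ \vartheta(y)\,\tau,\ \vartheta(y)\big(w+\tau\,\xi_0(y,z)\big)\Big).$$
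The function $\xi_0$ is locally Lipschitz, with $|\xi_0|\leq|y|^{s+1}$ and derivatives $O(|y|^s)$. So $\vartheta$ and $\vartheta\xi_0$ are bounded by $\vartheta_0$ and have Lipschitz constants $O(\vartheta_0)$. For small $\vartheta_0\leq1/2$, each $F(\cdot,y')$ maps $E$ into itself with Lipschitz constant at most $1/2$. With $x_0=0$ we have $\cM\leq2+|Y_1|$, which gives the moment and tail bounds in (d).

Let $\varphi(t)=\min(1,(t-1)_+)$, and define
$$\xi=\xi_0-\xi_1,\qquad\xi_1(x)=\varphi(\tau|y|^{s/2})\,w/\tau,$$
with $\xi_1=0$ if $\tau=0$ or $s=0$. Wherever $\varphi(\tau|y|^{s/2})\neq0$ we have $1\leq1/\tau\leq|y|^{s/2}$. So the derivatives of $\xi_1$ are $O(|y|^s)$. As $E$ is convex, $\xi$ satisfies the weighted Lipschitz condition.

The law $\pi$ is carried by the closed invariant set $\{\tau=0,w=0\}$, where $\xi=\xi_0$. Under $\pi$ the coordinate $y$ is symmetric and independent of $z$, so $\pi(\xi)=0$. From this invariant set, a long enough run of innovations in $B$ leads to $\Gamma=B\times\{(0,0,0)\}$. Hence $\pi(\Gamma)>0$, and Lemma~\ref{lem-nl} applies.

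Start the chain $X_n=(Y_n,Z_n,\tau_n,W_n)$ from $(0,0,1,0)$. The coordinate $Z_n$ will stop the walk after a large jump. The last two coordinates record the past: by induction,
\begin{equation}\label{memory}
W_j/\tau_j=\sum_{1\leq i<j}\xi_0(Y_i,Z_i).
\end{equation}
Let $n_l=\lfloor\alpha\log r_l\rfloor$, where $0<\alpha\leq1/2$ is chosen below. Consider $1\leq j\leq n_l$ if $s>0$, and only $j=1$ if $s=0$. Let $\Omega_j$ be the event that $Y_j=r_le_1$ and that:
\begin{itemize}
\item[(1)] $|Y_i|<r_l$ for all $i\leq2n_l$ with $i\neq j$;
\item[(2)] $Z_j=0$, and $\xi_1(X_i)=0$ for $1\leq i<j$;
\item[(3)] $\tau_j\geq2r_l^{-s/2}$ (imposed only if $s>0$).
\end{itemize}
The $\Omega_j$ are disjoint, and conditions (1)--(3) do not involve $Y_j$.

Condition (1) fails with probability $o(1)$ as $l\to\infty$. If $s=0$, (2) is automatic. Let $s>0$. If $Z_j\neq0$, then $|Y_{j-i}|>2^i$ for some $1\leq i<j$. If $\xi_1(X_i)\neq0$, then $|Y_i|^{s/2}>2^i$, because $\tau_i\leq2^{-i}$. So (2) fails with probability at most $C\sum_lp_l\log r_l$, which is below $1/8$ if $r_1$ is large. Finally $\E\log(1/\tau_j)\leq Cj$. By Markov's inequality, (3) fails with probability at most $1/8$ for large $l$, if $\alpha$ is small. Thus $\P(\Omega_j)\geq p_l/2$ for large $l$.

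On $\Omega_j$, conditions (2), (3) and formula (\ref{memory}) give $\xi_1(X_j)=S_{j-1}$. Therefore $S_j=a_l:=r_l^{s+1}e_1$. For $1\leq i\leq n_l$ and large $l$, we also have
$$Z_{j+i}\geq2^{-i}r_l-2\geq r_{l-1}\geq|Y_{j+i}|,\qquad\tau_{j+i}\leq r_l^{-s-1}.$$
So $\xi_0$ and $\xi_1$ vanish at these times, and $S_{j+i}=a_l$. The sum in (\ref{atom}) is thus at least $n_l^{k_*}p_l/2\geq c|a_l|^{2-d}$.

\medskip
\noindent{\it Model (A).} Take the previous example with $s=0$. Keep only the chain $(Y_n,Z_n)$, started from $(0,0)$, and the function $\xi=\xi_0$. Put
$$v(y,z)=1+\Psi(|y|)+|y|^2+\max(|y|,z).$$
Then $\Psi(|\xi|)+|\xi|^2\leq v$ and $Qv\leq v/2+C$. The set $B\times\{0\}$ is an atom to which the chain can return in one step. From any sublevel set of $v$, it is reached in a fixed number of steps with probability bounded below. So the chain is irreducible and aperiodic, and these sublevel sets are small. By the drift criterion \cite[Lem.~15.2.8, Th.~16.0.1]{mey}, it is $v$-geometrically ergodic. Centering, the nonlattice condition and (\ref{atom}) hold as above. This completes the proof of Theorem~\ref{th3}.\hfill$\Box$

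\section{Conclusion}
When the spectral expansion has an exponentially small remainder, the renewal theorem can be proved from tail bounds on the first $O(\log|a|)$ partial sums, in place of high-order derivatives of the Fourier kernels. This avoids the loss $\delta_0$ of \cite{gh} and gives the exact threshold in each of the three models. The conditions of Theorem~\ref{th3}(c) are optimal as conditions on the size of the jumps, over each class of chains. They need not be necessary for a given chain. For a given chain, (\ref{short}) is necessary and sufficient under the assumption of Theorem~\ref{th3}(b); we do not give a criterion for heavier tails.

\bigskip
\begin{center}\bf APPENDIX A. Proof of Lemma~\ref{lem-K}\end{center}
The norm properties and the bounds $\delta^d\|F\|_\infty\leq K(F)\leq\|F\|_\infty$ are immediate. We use the classical interpolation inequalities on the smooth bounded domain $\cO$:
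$$\|H\|_{\cC^d}\leq C\big(\|H\|_\infty+\|D^dH\|_\infty\big),\qquad\|H\|_{\cC^j}\leq C\|H\|_\infty^{1-j/d}\,\|H\|_{\cC^d}^{j/d}\quad(0\leq j\leq d).$$
Call $H$ a good approximation of $F$ if $\|F-H\|_\infty+\delta^d\|H\|_{\cC^d}\leq2K(F)$. In that case $\|H\|_\infty\leq3\|F\|_\infty$.

\medskip
\noindent(i) Use the first inequality and $\|H\|_\infty\leq\|F\|_\infty+\|F-H\|_\infty$.

\medskip
\noindent(ii) Let $H_1,H_2$ be good approximations of $F_1,F_2$. Then
$$|F_1F_2-H_1H_2|\leq\|F_1\|_\infty|F_2-H_2|+3\|F_2\|_\infty|F_1-H_1|.$$
Leibniz's formula, the second inequality and Young's inequality give
$$\|H_1H_2\|_{\cC^d}\leq C\big(\|H_1\|_\infty\|H_2\|_{\cC^d}+\|H_2\|_\infty\|H_1\|_{\cC^d}\big).$$

\noindent(iii) If $K(F)\geq\eta/4$, then $K(1/F)\leq1/\eta\leq4\eta^{-2}K(F)$. Otherwise, a good approximation $H$ satisfies $\eta/2\leq|H|\leq2$ and $|1/F-1/H|\leq4\eta^{-2}K(F)$. A derivative of $1/H$ of order $j\in\{1,\dots,d\}$ is a linear combination of terms $H^{-l-1}\prod_{i=1}^l\partial^{\alpha_i}H$, with $1\leq l\leq j$ and $\sum|\alpha_i|=j$. Each term is bounded by
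$$C\eta^{-l-1}\|H\|_\infty^{l-j/d}\,\|H\|_{\cC^d}^{j/d}\leq C\eta^{-d-1}\|H\|_{\cC^d}.$$
Also $|1/H|\leq4\eta^{-2}\|H\|_\infty$. This proves (iii).

\medskip
\noindent(iv) Write $F=(F-H)+H$ with $H$ a good approximation. Bound the first integral trivially. In the second, integrate by parts $d$ times in the direction of $y$.

\medskip
\noindent(v) Take $\phi\in\cC_c^\infty(\R^d)$ of integral one whose moments of order $1,\dots,d$ vanish, and let $H=F*(\delta^{-d}\phi(\cdot/\delta))$. This convolution reproduces polynomials of degree less than $d$. Hence $\|F-H\|_\infty$ and $\delta^d\|D^dH\|_\infty$ are bounded by a constant times the Taylor remainder of $F$ of order $\lfloor m\rfloor$ at distance $O(\delta)$. That remainder is $O(\delta^m)$, and it is $o(\delta^m)$ if $m$ is an integer. Conclude with (i).\hfill$\Box$

\end{document}
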